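\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
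\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dgArt}{\mathbf{dgArt}}
\newcommand{\dgMod}{\mathbf{dgMod}}
\newcommand{\dgLie}{\mathbf{dgLie}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fct}{Fct}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{The tangent complex of K-theory without excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hennion's theorem: over a field of characteristic $0$, the tangent complex of the K-theory of an H-unital dg-algebra is its shifted cyclic homology, compatibly with the $\lambda$-operations.

A symmetric monoidal functor turns the family of Artinian thickenings of the algebra into a direct product of two algebras, and the result is read off Connes' complex of that product. No excision theorem is needed. The same computation gives the tangent complex for an arbitrary non-unital dg-algebra.
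\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The infinitesimal study of algebraic K-theory goes back to Bloch \cite{Bloch}, who considered the fiber of $\K(A[\varepsilon])\to\K(A)$. Goodwillie \cite{Goodwillie} then identified the rational relative K-theory of any nilpotent extension with relative cyclic homology over $\Q$. Hennion \cite{Hennion} showed that, by treating all Artinian thickenings of a $\kk$-algebra at once, one recovers its absolute cyclic homology over $\kk$.

Let us recall his statement. Fix a field $\kk$ of characteristic $0$ and a dg-algebra $A$ over $\kk$, possibly unbounded and non-unital. For an Artinian commutative dg-algebra $B$ with augmentation ideal $\m_B$, put
\[
 \Ac(B):=(A\otimes_\kk B)^{\leq 0}.
\]
This gives a functor $\K(\Ac)\colon\dgArt_\kk\to\Sp_{\geq0}$. Any such functor $G$ has a universal approximation by an abelian formal moduli problem, whose tangent complex is denoted by $\ell(G)$. The tangent complex of K-theory is
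\[
 \T_{\K(A),0}:=\ell(\K(\Ac))\in\dgMod_\kk.
\]

\begin{thmintro}[Hennion; see Corollary \ref{cor:main} and Proposition \ref{prop:lambda}]\label{thm:A}
If $A$ is H-unital, in particular if it is unital, there is an equivalence
\[
 \T_{\K(A),0}\simeq\HC^\kk(A)[1],
\]
natural in $A$. Thus $\Hh^{-n}(\T_{\K(A),0})\simeq\HC^\kk_{n-1}(A)$ for all $n$. When $A$ is commutative, the equivalence commutes with the $\lambda$-operations.
\end{thmintro}

The proof in \cite{Hennion} rests on the fact that $\ell$ preserves tensor products of rational functors vanishing at $\kk$. The functor $\Ac$ does not vanish at $\kk$. Its constant part is therefore removed by a new excision theorem, proved with the two filtrations of Guccione and Guccione \cite{GG}. In the H-unital case, excision in K-theory \cite{SW,Tamme} is invoked as well.

We keep the constant part instead. It then splits off as a direct factor, whatever the algebra $A$, and we obtain a formula. Write $\BAR(S)=\bigoplus_{n\geq1}S[1]^{\otimes n}$ for the bar complex of a $\kk$-algebra $S$. By definition, $S$ is H-unital when this complex is acyclic.

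\begin{thmintro}[see \S\ref{ss:main}]\label{thm:B}
Let $A$ be any dg-algebra over $\kk$, and let $A':=\kk\otimes_\Q A^{\leq0}$. There is a natural equivalence
\[
 \T_{\K(A),0}\simeq\HC^\kk(A)[1]\ \oplus\ \bigoplus_{p\geq1}\Big(\big(\BAR(A)\otimes_\kk\BAR(A')\big)^{\otimes p}\Big)_{\Z/p}.
\]
\end{thmintro}

The equivalence of Theorem \ref{thm:A} is the case $\BAR(A)\simeq0$.

\subsection*{Structure of the proof}

Let $\D$ be the left adjoint of the functor sending a $\kk$-complex $V$ to $B\mapsto V\otimes_\kk B$. It agrees with $\ell$ on connective rational functors vanishing at $\kk$. Unlike $\ell$, it is symmetric monoidal on all functors, so it commutes with cyclic homology. The key observation (Proposition \ref{prop:product}) is an equivalence of algebras
\[
 \D(\Ac)\simeq A\times A'.
\]
Goodwillie's theorem then gives
\[
 \T_{\K(A),0}\simeq\fib\big(\HC^\kk(A\times A')\to\HC^\kk(A')\big)[1].
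\]
It remains to sort the cyclic words in $A\times A'$ by their number of blocks (Lemma \ref{lem:words}).

Apart from standard facts on cyclic homology and $\infty$-categories, we quote three theorems, all of which are also inputs of \cite{Hennion}. They are Goodwillie's theorem, the Lurie--Pridham equivalence and, for the $\lambda$-operations only, Cathelineau's theorem. No result of \cite{Hennion} is used. In \S\ref{ss:other}, which is not needed for the theorems above, we also recover the excision theorem of that article.

\subsection*{Acknowledgements}

The definition of the tangent complex, the reduction to cyclic homology, and the idea of testing monoidality on representable functors are taken from \cite{Hennion}. Pridham \cite{PridhamSmooth} had earlier combined Goodwillie's theorem with a $\mathcal C^\infty$ analogue of $\D$ to compute smooth functions on K-theory. The loop argument of Proposition \ref{prop:abelian} is borrowed from Gaitsgory and Rozenblyum \cite[Chapter 6]{GR}. Cutting cyclic words into bar complexes is in the spirit of Wodzicki \cite{Wodzicki}, and the Kan extension in \S\ref{ss:lambda} is a standard device. Our contribution is the splitting of $\D(\Ac)$, with the shorter proof and the formula that result from it.

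\subsection*{Notations}
\begin{itemize}
\item Complexes are cohomologically graded and unbounded, and $V^{\leq0}$ is the connective cover of $V$. We write $\dgMod_\kk$, $\dgLie_\kk$ and $\Sp_{\geq0}$ for the $\infty$-categories of complexes, dg-Lie algebras and connective spectra. We identify $\dgMod_\Q$ with rational spectra. Limits and colimits are homotopical.
\item Algebras are associative and need not have a unit, unless we say otherwise. We write $S^+$ for the unitalization of $S$.
\item $\dgArt_\kk$ is the $\infty$-category of augmented connective commutative dg-algebras $B=\kk\oplus\m_B$ such that $\Hh^*(B)$ is finite dimensional and $\Hh^0(B)$ is local. Its coproduct is $\otimes_\kk$, and $\kk$ is both initial and final.
\item $\underline{X}$ is the constant functor on $\dgArt_\kk$ with value $X$. A functor $F$ to spectra or complexes splits as $\underline{F(\kk)}\oplus\overline F$, where $\overline F(B):=\fib(F(B)\to F(\kk))$.
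\end{itemize}

\section{Cyclic homology and K-theory}

\subsection{Cyclic homology}

Let $S$ be a unital algebra in a stable presentably symmetric monoidal $\infty$-category. Its cyclic homology $\HC(S)$ is the colimit of the cyclic object $[n]\mapsto S^{\otimes n+1}$. For a general algebra, $\HC(S)$ is the cofiber of $\HC(\mathbf 1)\to\HC(S^+)$. The two definitions agree when $S$ has a unit. An exact lax symmetric monoidal functor $\Phi$ induces a natural map
\begin{equation}\label{eq:lax}
 \HC(\Phi S)\longrightarrow\Phi(\HC(S)).
\end{equation}
This map is an equivalence if $\Phi$ is symmetric monoidal and preserves colimits, since only tensor products and colimits enter the definition.

For a dg-algebra $S$ over $\kk$, cyclic homology is computed by Connes' complex:
\begin{equation}\label{eq:connes}
 \HC^\kk(S)[1]\simeq\bigoplus_{n\geq1}\big(S[1]^{\otimes n}\big)_{\Z/n}.
\end{equation}
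See \cite[2.1.5, 2.2.16, 6.2.8]{Loday}; in the dg case one totalizes with direct sums. The right-hand side is spanned by cyclic words with letters in $S[1]$, subject to the Koszul sign rule. Its differential is the internal one plus the sum of all products of two cyclically adjacent letters. The complex $\BAR(S)$ has the same description, with linear words in place of cyclic ones.

\begin{lem}\label{lem:words}
For dg-algebras $S$ and $S'$ over $\kk$, there is a natural decomposition
\[
 \HC^\kk(S\times S')[1]\simeq\HC^\kk(S)[1]\oplus\HC^\kk(S')[1]\oplus\bigoplus_{p\geq1}\Big(\big(\BAR(S)\otimes_\kk\BAR(S')\big)^{\otimes p}\Big)_{\Z/p},
\]
in which the first two projections are induced by those of $S\times S'$.
\end{lem}

\begin{proof}
Expand \eqref{eq:connes} along $S\times S'=S\oplus S'$. The words with all letters in $S$, or all letters in $S'$, give the first two summands. Any other word consists, for a unique $p\geq1$, of $p$ nonempty blocks of letters of $S$ alternating with $p$ nonempty blocks of letters of $S'$.

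Since $SS'=S'S=0$, the differential acts inside each block, where it is the bar differential. In particular it preserves $p$. Cutting the word in front of a block of $S$ gives an element of $(\BAR(S)\otimes\BAR(S'))^{\otimes p}$, and the $p$ possible cuts differ by the cyclic action of $\Z/p$.
\end{proof}

\subsection{The relative Chern character}

We write $\K$ for connective K-theory. For a non-unital connective algebra $S$ we set, as usual, $\K(S):=\fib(\K(\Z\oplus S)\to\K(\Z))$.

\begin{thm}[Goodwillie \cite{Goodwillie}]\label{thm:goodwillie}
Let $R\to S$ be a morphism of connective unital dg-rings (equivalently, of simplicial rings) which is surjective with nilpotent kernel on $\Hh^0$. The Chern character gives a natural equivalence
\[
 \ch\colon\fib\big(\K(R)\to\K(S)\big)\otimes\Q\xrightarrow{\ \sim\ }\fib\big(\HC^\Q(R\otimes\Q)\to\HC^\Q(S\otimes\Q)\big)[1].
\]
\end{thm}

The map $\Hh^0\Ac(B)\to\Hh^0\Ac(\kk)$ is split surjective. Its kernel lies in $\Hh^*(A)\otimes_\kk\Hh^*(\m_B)$ and is therefore nilpotent. Applying the theorem to $\Z\oplus\Ac(B)\to\Z\oplus\Ac(\kk)$, we get, for every $A$,
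\begin{equation}\label{eq:ch}
 \ch\colon\overline{\K(\Ac)}\otimes\Q\xrightarrow{\ \sim\ }\overline{\HC^\Q(\Ac)}[1].
\end{equation}
By the same theorem, the left-hand side is unchanged if we adjoin $\Q$ instead of $\Z$.

\section{Moduli problems and distributions}

\subsection{Abelian moduli problems}

A formal moduli problem is a functor $X$ from $\dgArt_\kk$ to spaces such that $X(\kk)$ is contractible and
\[
 X(\kk\times_{B'}B)\simeq X(\kk)\times_{X(B')}X(B)
\]
whenever $B\to B'$ is surjective on $\Hh^0$. Its tangent complex $\T X\in\dgMod_\kk$ is characterized by an equivalence $X(\kk\oplus M)\simeq\Omega^\infty(\T X\otimes_\kk M)$, natural in the connective perfect complex $M$.

\begin{thm}[Pridham \cite{PridhamDef}, Lurie {\cite[Theorem 2.0.2]{DAGX}}]\label{thm:LP}
The $\infty$-category of formal moduli problems is equivalent to $\dgLie_\kk$, in such a way that $X\mapsto\T X[-1]$ becomes the forgetful functor $U\colon\dgLie_\kk\to\dgMod_\kk$.
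\end{thm}

An abelian formal moduli problem is a functor $F\colon\dgArt_\kk\to\Sp_{\geq0}$ such that $\Omega^\infty F$ is a formal moduli problem. We put $\T F:=\T\Omega^\infty F$. For $V\in\dgMod_\kk$, the functor
\[
 \e(V)\colon B\longmapsto(V\otimes_\kk\m_B)^{\leq0}
\]
is an abelian formal moduli problem, and $\T\e(V)\simeq V$ by the definition of $\T$.

\begin{prop}\label{prop:abelian}
The functor $\T$ is an equivalence from abelian formal moduli problems to $\dgMod_\kk$. Its inverse is $\e$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:LP}, abelian formal moduli problems form the $\infty$-category $\Gc$ of commutative group objects in $\dgLie_\kk$. Let $\theta$ be the functor equipping a complex with the zero bracket. Both $U$ and $\theta$ preserve finite products, and every complex is a commutative group object in a unique way. We thus get functors $U\colon\Gc\to\dgMod_\kk$ and $\theta\colon\dgMod_\kk\to\Gc$ with $U\theta\simeq\id$. It suffices to show that $\theta U\simeq\id$.

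The loop object of a dg-Lie algebra $\g$ is $\g\otimes_\kk J$, where $J\subset\kk[t,dt]$ consists of the forms restricting to zero at $t=0$ and $t=1$. The inclusion $\kk\,dt\subset J$ is a quasi-isomorphism, and $\kk\,dt$ has zero product. Hence $\Omega\g\simeq\theta(U\g[-1])$ naturally in $\g$. Both sides preserve finite products, so the same formula holds in $\Gc$.

Since $\Gc$ is additive, the suspension $\Sigma\g$ in $\Gc$ is the realization of the simplicial object $[n]\mapsto\g^{\times n}$. Limits and realizations of dg-Lie algebras, and hence of objects of $\Gc$, are computed on underlying complexes. So $U$ commutes with $\Sigma$ and $\Omega$. As $U$ is conservative, the unit $\g\to\Omega\Sigma\g$ is an equivalence. Therefore
\[
 \g\simeq\Omega\Sigma\g\simeq\theta(U\Sigma\g[-1])\simeq\theta U\g.\qedhere
\]
\end{proof}

Recall that $\ell$ is the reflection onto abelian formal moduli problems followed by $\T$. By the proposition, $\ell$ is left adjoint to $\e\colon\dgMod_\kk\to\Fct(\dgArt_\kk,\Sp_{\geq0})$, and the counit $\ell\e(V)\to V$ is an equivalence.

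\subsection{Distributions}

Let $\Pc:=\Fct(\dgArt_\kk,\dgMod_\Q)$, with the pointwise tensor product over $\Q$. Consider
\[
 \E\colon\dgMod_\kk\to\Pc,\qquad\E(V)(B):=V\otimes_\kk B.
\]
The product and unit of $B$ make $\E$ lax symmetric monoidal. It preserves colimits, and also limits because each $B$ is a perfect complex.

\begin{df}
The functor of distributions $\D\colon\Pc\to\dgMod_\kk$ is the left adjoint of $\E$.
\end{df}

\begin{prop}\label{prop:monoidal}
The functor $\D$ is symmetric monoidal, and $\D\dashv\E$ is a monoidal adjunction. On constant functors, $\D$ is the extension of scalars $\kk\otimes_\Q-$.
\end{prop}

\begin{proof}
By \cite[7.3.2.12]{HA}, the first assertion amounts to saying that the maps
\[
 \D(\underline\Q)\to\kk\qquad\text{and}\qquad\D(F\otimes_\Q G)\to\D(F)\otimes_\kk\D(G)
\]
induced by the lax structure of $\E$ are equivalences.

Let $h_B\in\Pc$ be the functor of rational chains on $\Map(B,-)$. Yoneda's lemma gives $\D(h_B)\simeq B^\vee$, the unit of the adjunction being the coevaluation element of $B^\vee\otimes_\kk B$. Since $h_\kk=\underline\Q$, the first map is an equivalence.

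The source and target of the second map preserve colimits in each variable, and the shifts of the $h_B$ generate $\Pc$ under colimits. We may thus take $F=h_B$ and $G=h_{B'}$. Then $F\otimes_\Q G\simeq h_{B\otimes_\kk B'}$ by the K\"unneth formula, and the map is the duality equivalence $(B\otimes_\kk B')^\vee\to B^\vee\otimes_\kk B'^\vee$.

Finally, as $\kk$ is initial, $X\mapsto\D(\underline X)$ is left adjoint to $V\mapsto\E(V)(\kk)$. The latter is the restriction of scalars, with its usual lax structure.
\end{proof}

\begin{lem}\label{lem:ell}
For $G\colon\dgArt_\kk\to\Sp_{\geq0}$, there is a natural equivalence $\ell(G)\simeq\D(\overline G\otimes\Q)$. For $V\in\dgMod_\kk$, the map $\D\e(V)\to V$ adjoint to the evident map $\e(V)\to\E(V)$ is an equivalence.
\end{lem}

\begin{proof}
Since $\kk$ is initial and final, the space of maps in either direction between a constant functor and a functor vanishing at $\kk$ is contractible. Moreover $\overline G$ is connective, and $\E(V)=\underline V\oplus(V\otimes_\kk\m)$ is rational. Hence
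\[
 \Map(G,\e V)\simeq\Map(\overline G,\e V)\simeq\Map(\overline G,V\otimes_\kk\m)\simeq\Map(\overline G\otimes\Q,\E V).
\]
This proves the first claim. Taking $G=\e(V)$ identifies the map in the second claim with the counit $\ell\e(V)\to V$, which is an equivalence by Proposition \ref{prop:abelian}.
\end{proof}

\section{The tangent complex}

\subsection{Main theorem}\label{ss:main}

The functor $\Ac$ is an algebra in $\Pc$. The connective cover and the augmentation give two morphisms of algebras, $\Ac\to\E(A)$ and $\Ac\to\underline{A^{\leq0}}$. By Proposition \ref{prop:monoidal}, they induce morphisms of $\kk$-algebras
\[
 \epsilon\colon\D(\Ac)\to A\qquad\text{and}\qquad\pi\colon\D(\Ac)\to\D\big(\underline{A^{\leq0}}\big)=A'.
\]

\begin{prop}\label{prop:product}
The morphism $(\epsilon,\pi)\colon\D(\Ac)\to A\times A'$ is an equivalence of algebras.
\end{prop}

\begin{proof}
It is a morphism over $A'$, so it is enough to compare fibers. Since $\overline\Ac=\e(A)$, the fiber of $\pi$ is $\D\e(A)$. By Lemma \ref{lem:ell}, $\epsilon$ maps it to $A$ by an equivalence.
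\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have the following equivalences, all natural in $A$:
\begin{align*}
 \T_{\K(A),0}&\simeq\D\big(\overline{\K(\Ac)}\otimes\Q\big)&&\text{by Lemma \ref{lem:ell}}\\
 &\simeq\D\big(\overline{\HC^\Q(\Ac)}\big)[1]&&\text{by \eqref{eq:ch}}\\
 &\simeq\fib\Big(\D\,\HC^\Q(\Ac)\to\D\,\HC^\Q\big(\underline{A^{\leq0}}\big)\Big)[1]&&\text{since $\D$ is exact}\\
 &\simeq\fib\big(\HC^\kk(\D\Ac)\to\HC^\kk(A')\big)[1]&&\text{by \eqref{eq:lax} and Proposition \ref{prop:monoidal}}\\
 &\simeq\fib\big(\HC^\kk(A\times A')\to\HC^\kk(A')\big)[1]&&\text{by Proposition \ref{prop:product}.}
\end{align*}
Lemma \ref{lem:words} computes the last term.
\end{proof}

Denote by $\tau_A\colon\T_{\K(A),0}\to\HC^\kk(A)[1]$ the projection onto the first summand.

\begin{cor}\label{cor:main}
The natural map $\tau_A$ is an equivalence if and only if $A$ or $A'$ is H-unital over $\kk$.
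\end{cor}

\begin{proof}
If one of the two bar complexes is acyclic, so are all the other summands, because $\otimes_\kk$ and coinvariants under finite groups are exact. If neither is, the summand for $p=1$ is not acyclic.
\end{proof}

\begin{rmq}
For a connective algebra over $\kk=\Q$ we have $A'=A$. In that case, H-unitality is also necessary for $\tau_A$ to be an equivalence.
\end{rmq}

\subsection{The \texorpdfstring{$\lambda$}{lambda}-operations}\label{ss:lambda}

For a commutative unital algebra $S$, the cyclic object $[n]\mapsto S^{\otimes n+1}$ extends to a diagram indexed by nonempty finite sets. Loday's operations $\lambda^r$ act on the cyclic homology of any such diagram of complexes, by universal formulas in the maps of finite sets \cite[\S4.6, \S6.4]{Loday}. For non-unital $S$, one uses $S^+$. On the side of K-theory, we quote the spectrum-level form of Cathelineau's theorem \cite{Cathelineau}.

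\begin{thm}[Corti\~nas--Haesemeyer--Weibel {\cite[Theorem B.8, Corollary B.9]{CHW}}]\label{thm:CHW}
Consider pairs $(R,I)$, where $R$ is a finitely generated commutative unital $\Q$-algebra and $I$ is a nilpotent ideal. The operations $\lambda^r$ are natural endomorphisms of the relative K-theory spectrum of $(R,I)$. Up to natural homotopy, $\ch$ intertwines them with Loday's operations on relative cyclic homology.
\end{thm}

The statement in \cite{CHW} concerns a sheaf of such pairs, and we take the tautological one for the trivial topology. The agreement of the two classical constructions of $\ch$ is proved in \cite{CW}.

We need this theorem for dg-algebras. Let $\Nc$ be the $\infty$-category of retractions $X=(S\to R\to S)$ of connective commutative unital $\Q$-algebras such that $\Hh^0R\to\Hh^0S$ has nilpotent kernel. Let $\Nc_0\subset\Nc$ be the full subcategory where $R$ is discrete and finitely generated.

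\begin{lem}\label{lem:Kan}
The functor $X\mapsto\fib(\HC^\Q(R)\to\HC^\Q(S))$ on $\Nc$ is left Kan extended from $\Nc_0$.
\end{lem}

\begin{proof}
The category $\Nc_0$ is closed under finite coproducts, so $(\Nc_0)_{/X}$ is sifted. Cyclic homology preserves sifted colimits. It is thus enough to show that $X$ is the colimit of $(\Nc_0)_{/X}$ among all retractions. Put $I=\fib(R\to S)$. The functors $X\mapsto\Omega^\infty S$ and $X\mapsto\Omega^\infty I$ detect sifted colimits, so we need only show that both are left Kan extended from $\Nc_0$. We check that they are colimits of functors corepresented by objects of $\Nc_0$.

The first is corepresented by the identity retraction of $\Q[x]$. For the second, consider $\colim_n\Map(\Q[x]/x^n,R)\to\Omega^\infty R$. Its fiber over $a$ is the colimit of the spaces of nullhomotopies of $a^n$, which is the space of nullhomotopies of $1$ in $R[a^{-1}]$. This space is contractible if $a$ is nilpotent in $\Hh^0R$, and empty otherwise. The same applies to $S$, and all elements of $\Hh^0I$ are nilpotent. Hence $\Omega^\infty I$ is the colimit of the functors corepresented by $\Q\to\Q[x]/x^n\to\Q$.
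\end{proof}

By Theorem \ref{thm:goodwillie}, rational relative K-theory on $\Nc$ is also left Kan extended from $\Nc_0$. So the operations $\lambda^r$ of Theorem \ref{thm:CHW} extend uniquely to $\Nc$, as do the homotopies comparing them with Loday's.

Now let $A$ be commutative. Evaluating on $\Ac(\kk)^+\to\Ac(B)^+\to\Ac(\kk)^+$ gives the $\lambda$-operations on $\overline{\K(\Ac)}\otimes\Q$, and shows that \eqref{eq:ch} commutes with them. Applying $\D$ gives the $\lambda$-operations on $\T_{\K(A),0}$.

\begin{prop}\label{prop:lambda}
For commutative $A$, the map $\tau_A$ commutes with the $\lambda$-operations.
\end{prop}

\begin{proof}
By construction, the last step in $\tau_A$ is $\HC^\kk(\epsilon)[1]$, where $\epsilon$ is adjoint to $\Ac\to\E(A)$. Since the adjunction is monoidal, $\tau_A$ is adjoint to the composite
\[
 \overline{\K(\Ac)}\otimes\Q\xrightarrow{\ \ch\ }\overline{\HC^\Q(\Ac)}[1]\longrightarrow\HC^\Q(\Ac)[1]\longrightarrow\HC^\Q(\E A)[1]\xrightarrow{\ \eqref{eq:lax}\ }\E\big(\HC^\kk(A)\big)[1].
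\]
We have just seen that $\ch$ commutes with the operations. The next two arrows do so by naturality. The last one is induced by the map $((\E A)^+)^{\otimes n}\to\E((A^+)^{\otimes n})$ of diagrams indexed by finite sets. As $\E$ is a pointwise tensor product, it commutes with Loday's formulas, and so this arrow commutes with the operations as well.
\end{proof}

Together with Corollary \ref{cor:main}, this proves Theorem \ref{thm:A}.

\subsection{Other families of algebras}\label{ss:other}

The excision theorem \cite[Theorem 3.1.1]{Hennion} concerns an arbitrary family of algebras, whose distributions need not split as a product. The functor $\D$ reduces it to Wodzicki's theorem for a single extension.

\begin{prop}
Let $\Sc$ be an algebra in $\Pc$ and put $I:=\D(\overline\Sc)$. Then $\D\,\HC^\Q(\overline\Sc)\simeq\HC^\kk(I)$. If $I$ is H-unital, then $\D$ sends $\HC^\Q(\overline\Sc)\to\overline{\HC^\Q(\Sc)}$ to an equivalence. Both statements also hold for Hochschild homology.
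\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{prop:monoidal}, for either homology theory. Represent $\D(\Sc)\to\D(\underline{\Sc(\kk)})$ by a surjection of dg-algebras $S\to Q$ with kernel $I$. By monoidality again, the second claim says that $\HC^\kk(S)/\HC^\kk(I)\to\HC^\kk(Q)$ is a quasi-isomorphism. This is Wodzicki's theorem \cite{Wodzicki}. We include an argument, since our algebras may be unbounded.

In Connes' complex \eqref{eq:connes} of $S$, let $F_p$ be the subcomplex spanned by words with at most $p$ letters outside $I$. Then $F_0$ is Connes' complex of $I$. A product involving a letter outside $I$ lowers the filtration, so for $p\geq1$
\[
 F_p/F_{p-1}\cong\Big(\big(Q[1]\otimes_\kk(\kk\oplus\BAR(I))\big)^{\otimes p}\Big)_{\Z/p}.
\]
As $\BAR(I)$ is acyclic, this maps by a quasi-isomorphism to $(Q[1]^{\otimes p})_{\Z/p}$, the $p$-th graded piece of Connes' complex of $Q$ filtered by length. Both filtrations are increasing and exhaustive, so the claim follows. The Hochschild case is deduced from Connes' fiber sequence $\HH\to\HC\to\HC[2]$.
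\end{proof}

\begin{rmq}
Take $\Sc=\underline\kk\oplus\Ac$, so that $I\simeq A$. With Theorem \ref{thm:goodwillie}, the proposition shows that Theorem \ref{thm:A} remains true if the K-theory of a non-unital $\kk$-algebra is defined by adjoining $\kk$ rather than $\Z$.
\end{rmq}

\end{document}
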